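\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\OM{\mathcal{O}_M}
\newcommand\PA{(\mathrm{PA})}
\newcommand\PO{(\mathrm{P}\Omega)}
\newcommand\POs{(\mathrm{P}\Omega^*)}
\newcommand\PDN{(\mathrm{PDN})}
\newcommand\PDO{(\mathrm{PD}\Omega)}
\newcommand\DO{(\mathrm{D}\Omega)}
\newcommand\DN{(\mathrm{DN})}
\newcommand\cA{(\mathrm{A})}
\DeclareMathOperator\Proj{Proj}
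\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\id{id}

\begin{document}

\title[A splitting theorem for $(PLS)$-spaces]{A $(\mathrm{DN})$--$(\Omega)$ splitting theorem for $(PLS)$-spaces and the subspaces of $\OM$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a splitting theorem of Vogt--Wagner type for exact sequences
$$0\longrightarrow X\longrightarrow Y\longrightarrow E\longrightarrow 0$$
in which both $X$ and $E$ are $(PLS)$-spaces and $E$ is nuclear. Neither space is assumed to have a basis. The hypotheses are linear topological invariants, imposed on $E$ and $X$ separately, and they are necessary when the other space is the space $\OM$ of slowly increasing smooth functions. One of the invariants for $X$ is new and does not follow from the conditions $\PA$ and $\PO$ of Bonet and Doma\'nski. We deduce intrinsic characterizations of the closed subspaces and of the complemented subspaces of $\OM$, and we obtain the surjectivity of tensorized maps and of partial differential operators for values in a class of $(LF)$-spaces.
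\end{abstract}

\maketitle

\section{Introduction}

Whether a linear equation has a continuous linear solution operator, or can be solved with prescribed dependence on a parameter, is usually a question about the splitting of a short exact sequence
\begin{equation}\label{ses}
0\longrightarrow X\overset{\iota}{\longrightarrow} Y\overset{q}{\longrightarrow} E\longrightarrow 0 .
\end{equation}
For nuclear Fr\'echet spaces the basic tool is the theory of Vogt and Wagner \cite{V,VW}, see also \cite[Chapters 30 and 31]{MV}. The sequence splits if $E$ satisfies $\DN$ and $X$ satisfies $(\Omega)$. Neither condition can be weakened, since $\Ext^1(E,s)=0$ implies $\DN$ and $\Ext^1(s,X)=0$ implies $(\Omega)$. Moreover, $\DN$ characterizes the closed subspaces of $s$, and the two conditions together characterize its complemented subspaces. Debrouwere and Neyt \cite{DN1}, building on work of Vogt, developed the corresponding extension and splitting theory for $(LB)$-spaces, where the relevant conditions are $\DO$ for $E$ and $\cA$ for $X$. They applied it to the surjectivity of tensorized maps.

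Many spaces of analysis belong to neither class. The distributions, the real analytic functions, the multiplier space $\OM$, and the kernels of operators on these spaces are $(PLS)$-spaces, that is, countable projective limits of duals of Fr\'echet--Schwartz spaces \cite{D}. This leads to the following problem.

\begin{problem}\label{problem}\emph{
Find sharp linear topological invariants for $(PLS)$-spaces $E$ and $X$ which ensure that every topologically exact sequence \eqref{ses} of $(PLS)$-spaces splits.}
\end{problem}

Bonet and Doma\'nski solved it when $E$ is a Fr\'echet--Schwartz space \cite{BD1} or an $(LS)$-space \cite{BD2}, under the usual nuclearity or sequence space assumptions. To this end they introduced the invariants $\PO$ and $\PA$ for $X$; see \cite{DS} for hilbertizable analogues. When both spaces are proper $(PLS)$-spaces, we know of two kinds of results. The theory of Doma\'nski and Vogt \cite{DV}, \cite[Section 5.3]{W} concerns subspaces and quotients of $\mathscr D'$. It requires $X$ to be a strict projective limit, which excludes $X=s$. The theorems of Kunkle \cite{K} and of Debrouwere and Neyt \cite{DN2} require both $E$ and $X$ to be sequence spaces of a special form. They rest on coordinatewise decompositions and on the projective limit functor for webbed spaces \cite{FKW}.

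We solve Problem \ref{problem} for nuclear $E$, with $\OM\cong s\varepsilon s'$ in the role of $s$. On $E$ we impose a version $\PDN$ of $\DN$, together with the condition $\PDO$ that the steps of $E$ can be chosen to satisfy $\DO$. On $X$ we impose $\PA$ and a new invariant $\POs$. The latter says that the decompositions in $\PO$ can be made so as to preserve boundedness. For a nuclear $(PLS)$-space $E$ and an ultrabornological $(PLS)$-space $X$ we show:
\begin{itemize}
\item[(1)] If $E$ satisfies $\PDN$ and $\PDO$, and $X$ satisfies $\PA$ and $\POs$, then $\Ext^1(E,X)=0$ (Theorem \ref{t:main}).
\item[(2)] $E$ satisfies $\PDN$ and $\PDO$ if and only if $\Ext^1(E,\OM)=0$, if and only if $E$ is isomorphic to a closed subspace of $\OM$ (Theorem \ref{t:sub}).
\item[(3)] $X$ satisfies $\PA$ and $\POs$ if and only if $\Ext^1(\OM,X)=0$ (Theorem \ref{t:kernel}).
\item[(4)] $X$ is isomorphic to a complemented subspace of $\OM$ if and only if it is nuclear and satisfies all four conditions (Theorem \ref{t:compl}).
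\end{itemize}
A new invariant cannot be avoided: there is a space $X$ with $\Ext^1(s,X)=\Ext^1(s',X)=0$ but $\Ext^1(\OM,X)\neq0$ (Example \ref{ex:counter}). On the other hand, $\POs$ reduces to $\PO$ for spaces with smoothing operators, such as distributional kernels of surjective constant coefficient operators.

The splitting theorem is proved in Section \ref{s:main}. The main difficulty is that an operator between $(LS)$-spaces is governed by infinitely many pairs of norms, and without a basis these cannot be handled coordinatewise. We overcome this by a summation by parts in two indices, which expands every relevant operator in a series of rank one operators with control of all norms at once (Proposition \ref{p:expansion}). Section \ref{s:smooth} treats smoothing operators and the example. Section \ref{s:structure} contains (2)--(4), and Section \ref{s:tensor} the applications to tensorized maps.

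We do not characterize $\Ext^1(E,X)=0$ for each individual pair, and our theorem does not contain those of \cite{BD1,BD2,DV}, in which stronger assumptions on one space allow weaker ones on the other. The division of the proof into local splitting and the vanishing of $\Proj^1$ goes back to Palamodov and Vogt, and is also the scheme of \cite{DN1,DN2,K}. The telescoping in Lemma \ref{l:ML} is modelled on real interpolation. The use of Borel's theorem and of pull-backs in Section \ref{s:structure} is taken from \cite{V,VW}.

\section{Preliminaries}
Our general references are \cite{MV} for locally convex spaces, \cite{P} for nuclearity, and \cite{W} for projective spectra.

\subsection{Notation}
We put $\N=\{1,2,\dots\}$. A \emph{disk} is a closed, bounded, absolutely convex set. For a disk $D$ in a complete space $W$, we write $W_D$ for the Banach space with unit ball $D$. The set of continuous seminorms on $W$ is denoted by $cs(W)$, and $y\otimes x$ is the operator $e\mapsto y(e)x$. An operator from a Banach space into $W$ is \emph{nuclear} if it equals $\sum_i\lambda_if_i\otimes w_i$ with $\sum_i|\lambda_i|\le1$, $\|f_i\|\le1$, and $(w_i)$ bounded.

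An \emph{$(LS)$-space} is the strong dual of a Fr\'echet--Schwartz space. Such a space $W$ is complete, reflexive and bornological, and each bounded set is precompact in some $W_D$. Countably many continuous seminorms on $W$ are dominated, up to constants, by a single one. Closed subspaces and finite products of $(LS)$-spaces are $(LS)$-spaces. Continuous linear surjections between $(LS)$-spaces are open and lift bounded sets.

\subsection{Projective spectra}
Let $(Y_N,\varrho^N_K)$ be a projective spectrum of vector spaces. We often omit the linking maps $\varrho^N_K:Y_K\to Y_N$ and say that a formula holds \emph{in $Y_N$}. By definition, $\Proj^1(Y_N)$ is the cokernel of
$$\Delta:\prod_NY_N\to\prod_NY_N,\qquad (y_N)_N\mapsto(y_N-\varrho^N_{N+1}y_{N+1})_N .$$
The functor $\Proj^1$ is right exact and is not affected by passing to an equivalent spectrum. It vanishes under the Mittag-Leffler condition, that is, if for each $N$ the spaces $\varrho^N_KY_K$ are eventually constant. We shall use the following criterion.

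\begin{proposition}[{\cite[Theorem 3.2.14]{W}, \cite[Proposition 2.2]{DN1}}]\label{p:crit}
Let $(Y_N)$ be a spectrum of $(LB)$-spaces, and let $B_{N,n}$ be the unit balls of the steps of $Y_N$. Then $\Proj^1(Y_N)=0$ provided that
$$\forall N\ \exists K\ge N\ \forall L\ge K\ \exists n\ \forall m,\varepsilon>0\ \exists k,C:\quad B_{K,m}\subseteq\varepsilon B_{N,n}+CB_{L,k}\ \text{ in }Y_N.$$
\end{proposition}

Give $\prod_NY_N$ the product of the discrete topologies. This is a Baire space, and the closure of every non-meagre absolutely convex subset contains one of the subspaces
\begin{equation}\label{e:O}
O_K=\{(y_N)_N\mid y_N=0\text{ for }N<K\}.
\end{equation}
The next lemma is a standard consequence.

\begin{lemma}\label{l:baire}
Let $\Proj^1(Y_N)=0$. Fix $N$ and let $Y_N=\bigcup_nC_n$ with absolutely convex sets $C_n$. Then there are $n$ and $K\ge N$ such that $Y_K\subseteq C_n+Y_L$ in $Y_N$ for all $L\ge K$.
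\end{lemma}
\begin{proof}
One of the sets $\Delta(\{y\mid y_N\in C_n\})$ is non-meagre, so its closure contains $O_K$ for some $K\ge N$. Given $z\in Y_K$ and $L>K$, there is thus $y$ with $y_N\in C_n$ and $(\Delta y)_j=\delta_{jK}z$ for $j<L$. Then $z=y_N-y_L$ in $Y_N$.
\end{proof}

\subsection{$(PLS)$-spaces}
A \emph{$(PLS)$-space} $X$ is the limit of a projective spectrum $(X_N)$ of $(LS)$-spaces. Closed subspaces and countable products of $(PLS)$-spaces are again $(PLS)$-spaces. Unless stated otherwise, spectra are \emph{reduced}, that is, the maps $\varrho^N:X\to X_N$ have dense range. Then every operator from $X$ to an $(LS)$-space or a Banach space factors through some $X_N$. The space $X$ is ultrabornological if and only if $\Proj^1(X_N)=0$. Every spectrum of $(LS)$-spaces with vanishing $\Proj^1$ is equivalent to a reduced one. For these facts, see \cite[Sections 3.2 and 3.3]{W}.

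For each spectrum we fix fundamental sequences $(B_{N,n})_n$ of disks in $X_N$ with
$$2B_{N,n}\subseteq B_{N,n+1},\qquad\varrho^N_{N+1}B_{N+1,n}\subseteq B_{N,n}.$$
We write $X_{N,n}$ for the Banach space with unit ball $B_{N,n}$, and $\|y\|^*_{N,n}=\sup_{B_{N,n}}|y|$.

The notation $\Ext^1(E,X)=0$ means that every topologically exact sequence \eqref{ses} of $(PLS)$-spaces splits. In that case, taking pull-backs shows that every operator $E\to H$ lifts to $G$ whenever $0\to X\to G\to H\to0$ is a topologically exact sequence of $(PLS)$-spaces.

We record two lemmas in the form in which they will be used.

\begin{lemma}\label{l:P}
If $(X_N)$ is a spectrum of $(LS)$-spaces with $\Proj^1(X_N)=0$, then
$$\forall N\ \exists K\ge N,\,n\ \forall L\ge K,\,m\ \exists k:\quad B_{K,m}\subseteq B_{N,n}+B_{L,k}\ \text{ in }X_N.$$
\end{lemma}
\begin{proof}
By Lemma \ref{l:baire} there are $K$ and $n$ such that, for each $L$, the compact sets $A_k=\frac12B_{N,n}+\varrho^N_LB_{L,k}$ cover $\varrho^N_KX_K$. Let $B_{K,m}$ be precompact in $X_{K,m'}$. By Baire's theorem, some multiple $\delta B_{K,m'}$ is mapped into some $A_k$. Now $B_{K,m}\subseteq F+\delta B_{K,m'}$ for a finite set $F$, so $B_{K,m}$ is mapped into $2A_k$ for large $k$.
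\end{proof}

\begin{lemma}\label{l:nuclear}
Let $E$ be a nuclear $(PLS)$-space. For all $M,\nu$ there is $M'\ge M$ with the following property: for each $n$ there is $m$ such that the approximation numbers of $E_{M',n}\to E_{M,m}$ are $O(j^{-\nu})$. In particular, for $\nu\ge2$ these maps are nuclear.
\end{lemma}
\begin{proof}
For each $p\in cs(E_M)$ there are $M'$ and $p'\in cs(E_{M'})$ such that the map between the associated local Banach spaces has approximation numbers $O(j^{-\nu-1})$. As countably many $p$ are dominated by one, $M'$ can be chosen independently of $p$.

Fix $n$ and let $u:E_M'\to(E_{M',n})'$ be the transposed map. Then the Kolmogorov diameters satisfy $d_j(uA)=O(j^{-\nu-1})$ for every bounded $A\subseteq E_M'$. The polars $U_m=B_{M,m}^\circ$ form a basis of zero neighbourhoods in $E_M'$, and $uU_m$ is precompact for large $m$. Suppose that $\sup_jj^{\nu+1}d_j(uU_m)=\infty$ for all $m$. Then there are finite sets $F_m\subseteq U_m$ with $\sup_jj^{\nu+1}d_j(uF_m)>m$, which is impossible because $\bigcup_mF_m$ is bounded. Hence $d_j(uU_m)=O(j^{-\nu-1})$ for some $m$. The approximation numbers of $u$ with respect to $\|\cdot\|^*_{M,m}$ are at most $(j+1)d_j(uU_m)$, and transposing once more gives the result.
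\end{proof}

\subsection{Sequence spaces}\label{ss:seq}
By a theorem of Valdivia \cite{Val}, $\OM$ is isomorphic to
$$\Lambda=s\varepsilon s'=\{(c_{ab})_{a,b\in\N}\mid\forall N\ \exists n:\ \sup_{a,b}|c_{ab}|a^Nb^{-n}<\infty\}.$$
This space is nuclear and ultrabornological \cite{G}. It contains $s$ and $s'$ as complemented subspaces, and $\Lambda\times\Lambda\cong\Lambda$. It is the reduced limit of the $(LS)$-spaces $\Lambda_N$ with fundamental disks
\begin{equation}\label{e:Lambda}
B_{N,n}=\{c\mid|c_{ab}|\le a^{-N}w_{ab}^n\},\qquad w_{ab}=2b(1+\log a).
\end{equation}
Borel's theorem yields an exact sequence $0\to s\to s\to s^\N\to0$ \cite[Chapter 31]{MV}. Applying $L(s,\cdot)$, and using $\Ext^1(s,s)=0$ and De Wilde's open mapping theorem, we obtain a topologically exact sequence
\begin{equation}\label{e:borel}
0\longrightarrow\Lambda\longrightarrow\Lambda\overset{\beta}{\longrightarrow}\Lambda^\N\longrightarrow0.
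\end{equation}

We partition $\N$ into the blocks $J_h=\{2^{h-1}(2j-1)\mid j\in\N\}$, $h\in\N$, and fix throughout the weights
$$t_a=\lceil a^{1/h}\rceil,\qquad a\in J_h.$$
A sequence $(x_a)$ in a locally convex space is called \emph{rapid} if $(t_a^\mu x_a)_a$ is bounded for every $\mu$. A sequence $(y_a)$ in a Fr\'echet space is called \emph{moderate} if for each continuous seminorm $p$ there is $\mu$ with $p(y_a)\le(2t_a)^\mu$ for all $a$. On $J_h$ we have $t_a\le a\le t_a^h$, and also $t_a^\mu\le2^\mu a$ if $h\ge\mu$. This gives two criteria.
\begin{itemize}
\item[(R)] If $(ax_a)_{a\in\N}$ is bounded and $(a^\mu x_a)_{a\in J_h}$ is bounded for all $h,\mu$, then $(x_a)$ is rapid.
\item[(M)] If, for each $p$, the numbers $p(y_a)$ grow polynomially in $a$ on each block and are at most $1$ outside finitely many blocks, then $(y_a)$ is moderate.
\end{itemize}

Let $\Lambda^0$ be the complemented subspace of $\Lambda$ consisting of the matrices supported on $\{(a,t_a)\mid a\in\N\}$. We write its elements as sequences $(c_a)$. If $W$ is an $(LS)$-space or a Banach space, then $L(\Lambda^0,W)$ consists of the maps $c\mapsto\sum_ac_ax_a$ for which $(a^{-\mu}x_a)$ is rapid for some $\mu$.

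\section{A splitting theorem for $(PLS)$-spaces}\label{s:main}
We first introduce the invariants and state the result. Its proof occupies Subsections \ref{ss:PA}--\ref{ss:proj}.

\subsection{The conditions $\PDN$, $\PDO$, $\PA$ and $\POs$}
Following \cite{DN1}, an $(LB)$-space with steps $Z_n$ satisfies $\DO$ if
$$\forall n\ \exists m\ge n\ \forall k\ge m\ \exists\theta\in(0,1),\,C\ \forall z\in Z_n:\quad\|z\|_{Z_m}\le C\|z\|_{Z_n}^\theta\|z\|_{Z_k}^{1-\theta}.$$

\begin{definition}
Let $E$ be a $(PLS)$-space.
\begin{itemize}
\item[(i)] $E$ satisfies $\PDO$ if it is the projective limit of a sequence of $(LS)$-spaces satisfying $\DO$.
\item[(ii)] $E$ satisfies $\PDN$ if
\begin{gather*}
\exists M_0\ \forall M,\nu\ \exists M'\ \forall p\in cs(E_M)\ \exists p_0\in cs(E_{M_0}),\ p'\in cs(E_{M'})\ \forall r\ge1:\\
p\le rp_0+r^{-\nu}p'\quad\text{on }E.
\end{gather*}
\end{itemize}
\end{definition}

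Both conditions pass to closed subspaces, and the spectrum in (i) may be taken to be reduced. Condition $\PDO$ also passes to countable products.

\begin{definition}
Let $X$ be an ultrabornological $(PLS)$-space.
\begin{itemize}
\item[(i)] $X$ satisfies $\PA$ if $\forall N\ \exists K\ge N\ \forall L\ge K\ \exists n\ \forall m,\nu\ \exists k\ \forall r\ge1$:
$$\varrho^N_KB_{K,m}\subseteq rB_{N,n}+r^{-\nu}\varrho^N_LB_{L,k}.$$
\item[(ii)] $X$ satisfies $\PO$ if $\forall N\ \exists K\ge N\ \forall L\ge K,\,m\ \exists k\ \forall r\ge1$:
$$\varrho^N_KB_{K,m}\subseteq r^{-1}B_{N,k}+r^{k}\varrho^N_LB_{L,k}.$$
\item[(iii)] $X$ satisfies $\POs$ if $\forall N\ \exists K\ge N\ \forall L\ge K,\,m\ \exists k\ \forall m'\ \exists k'\ \forall r\ge1$:
$$\varrho^N_K(B_{K,m'}\cap r^2B_{K,m})\subseteq rB_{N,k}+\varrho^N_L(B_{L,k'}\cap r^kB_{L,k}).$$
\end{itemize}
\end{definition}

All these conditions are invariant under equivalence of spectra. Conditions (i) and (ii) are the polar forms of those in \cite{BD2} and \cite{BD1}. Lemma \ref{l:P} allows us to omit the multiplicative constant used there in (i), and to let the bounded subset of $X_N$ depend on $m$ in (ii). Choosing $m'$ so large that $r^2B_{K,m}\subseteq B_{K,m'}$, we see that $\POs$ implies $\PO$. It suffices to check $\POs$ for $r\in\N$, at the cost of replacing $k$ by $2k$.

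\subsection{Statement of the main result}

\begin{theorem}\label{t:main}
Let $E$ be a nuclear $(PLS)$-space satisfying $\PDN$ and $\PDO$. Let $X$ be an ultrabornological $(PLS)$-space satisfying $\PA$ and $\POs$. Then $\Ext^1(E,X)=0$.
\end{theorem}

\begin{remark}
For nuclear Fr\'echet spaces, $\PDO$ and $\PA$ hold automatically and the other two conditions become $\DN$ and $(\Omega)$, see Example \ref{ex:basic}. We thus recover the theorem of Vogt and Wagner. For $(LS)$-spaces, $\PDN$ and $\POs$ hold automatically, and we recover the dual theorem.
\end{remark}

\subsection{Two consequences of $\PA$}\label{ss:PA}

\begin{definition}
An operator $v:\widetilde W\to W$ between $(LS)$-spaces or Banach spaces is an \emph{$\cA$-map with disk} $D\subseteq W$ if for each bounded set $B\subseteq\widetilde W$ there are disks $B_\mu\subseteq W$, $\mu\in\N$, such that
$$v(B)\subseteq rD+\bigcap_{\mu\in\N}r^{-\mu}B_\mu,\qquad\forall r\ge1.$$
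\end{definition}

By scaling, $D$ may be replaced by $\varepsilon D$ for any $\varepsilon>0$. The identity of a Banach space is an $\cA$-map. So is the identity of $s'$, as one sees by truncating sequences.

\begin{lemma}\label{l:PA}
Let $X$ be an ultrabornological $(PLS)$-space satisfying $\PA$.
\begin{itemize}
\item[(i)] For each $N$, the map $\varrho^N_K$ is an $\cA$-map for all large $K$.
\item[(ii)] Let $\mathcal S_N$ be the space of rapid sequences in $X_N$. Then $\Proj^1(\mathcal S_N)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Apply $\PA$ with $L=K$ and put $D=B_{N,n}$. Given a disk $B^{(0)}\subseteq X_K$, we find inductively disks $B^{(j)}\subseteq X_K$ such that
$$B^{(j)}\subseteq2^{-j-1}rD+r^{-1}B^{(j+1)}\quad\text{in }X_N,\qquad\forall r\ge1.$$
For $x_0\in B^{(0)}$ and $r\ge1$, choose $x_j\in r^{-j}B^{(j)}$ with $x_j-x_{j+1}\in2^{-j-1}r^{1-j}D$ in $X_N$. Then $(x_j)$ converges in $X_N$ to some $z$, and $x_j-z\in r^{1-j}D$. Hence $x_0\in rD+z$, and $z\in r^{1-j}(D+B^{(j)})$ for every $j$.

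(ii) Let $Y_N$ be the $(LB)$-space of the sequences for which $(t_a^Nx_a)$ is bounded in $X_N$. Take $K>N$ in $\PA$, and apply this condition to $\varepsilon^{-1}B_{K,m}$ with $r=t_a$ and $\nu=L$. We get
$$t_a^{-K}B_{K,m}\subseteq\varepsilon t_a^{-N}B_{N,n}+\varepsilon t_a^{-L}B_{L,k}\quad\text{in }X_N,\qquad\forall a.$$
By Proposition \ref{p:crit}, $\Proj^1(Y_N)=0$. Thus any $(x^N)\in\prod_N\mathcal S_N$ equals $\Delta(z^N)$ with $z^N\in Y_N$. Since $z^N=x^N+\dots+x^{K-1}+z^K$ for every $K>N$, the sequence $z^N$ is rapid.
\end{proof}

\subsection{Local splitting and the expansion of operators}
We use $\PDO$ only through the next lemma. Its second hypothesis is needed in Section \ref{s:structure}.

\begin{lemma}\label{l:star}
Let $E$ be a $(PLS)$-space. Suppose that all $E_M$ satisfy $\DO$, or that $\Ext^1(E,s')=0$. Then the following holds.
\begin{itemize}
\item[$(*)$] For each $M$ there is $M'\ge M$ such that for each $n$ there is $m\ge n$ with the following property. For every sequence $(f_j)$ of polynomial growth in $(E_{M,m})'$ there is a sequence $(g_j)$ in $E_{M'}'$, of polynomial growth in each seminorm, with $\|f_j-g_j\|^*_{M',n}\le1$ for all $j$.
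\end{itemize}
\end{lemma}
\begin{proof}
Fix $M$ and put $\mathcal G=\prod_mL(E_{M,m},s')$. Let $\mathcal G_{M'}$ be the set of those $T\in\mathcal G$ whose restriction to the spaces $E_{M',m}$ equals $\Delta S$ for some $S\in\prod_mL(E_{M',m},s')$. We claim that $\mathcal G=\bigcup_{M'\ge M}\mathcal G_{M'}$.

If $E_M$ satisfies $\DO$, then $\Proj^1(L(E_{M,m},s'))_m=0$ by \cite[Theorem 4.5 and Proposition 3.9]{DN1}, that is, $\mathcal G=\mathcal G_M$. Suppose instead that $\Ext^1(E,s')=0$, and let $T\in\mathcal G$. Choose $k_1<k_2<\dots$ such that $T_m$ maps into the step $s'_{k_m}$ of $s'$. Let $Y$ be the inductive limit of the spaces $s'_{k_m}\times E_{M,m}$ under the injections $(x,e)\mapsto(x+T_me,e)$. Sufficiently long compositions of these maps are compact, so $0\to s'\to Y\to E_M\to0$ is an exact sequence of $(LS)$-spaces. The maps $\sigma_m:E_{M,m}\to Y$, $e\mapsto(0,e)$, satisfy $\sigma_m-\sigma_{m+1}=T_m$. The map $\varrho^M$ has a lifting $\sigma$, which belongs to some $L(E_{M'},Y)$. Taking $S_m=\sigma_m-\sigma$ proves the claim.

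We now argue as in De Wilde's localization theorem. Fix $M'$ such that $\mathcal G_{M'}$ is non-meagre. For an operator $R:E_{M',i}\to s'$ with components $R^j$, put $|R|_{i,\nu}=\sup_jj^{-\nu}\|R^j\|^*_{M',i}$. Choose $\nu_1,\nu_2,\dots$ inductively so that all the sets
$$H_k=\{T\in\mathcal G\mid T=\Delta S\text{ for some $S$ as above with }|S_i|_{i,\nu_i}\le\nu_i\text{ for }i\le k\}$$
are non-meagre. There are $m_1<m_2<\dots$ such that, in the notation \eqref{e:O}, $O_{m_k}\subseteq\overline{H_k}$. Hence $O_{m_k}\subseteq\varepsilon H_k+O_{m_{k+1}}$ for all $\varepsilon>0$. By iteration, each $T\in O_{m_n}$ is a sum $\sum_{k\ge n}\Delta S^{(k)}$, finite in each coordinate, with $|S^{(k)}_i|_{i,\nu_i}\le2^{-k}$ for $i\le k$. Then $S=\sum_kS^{(k)}$ converges, $\Delta S=T$, and $|S_n|_{n,\nu_n}\le1$.

Put $m=m_n$, and apply this to the element $T$ whose only non-zero entry is $T_m=(j^{\nu_n}f_j)_j$. The $S_i$ with $i>m$ are restrictions of a single $R\in L(E_{M'},s')$, and $S_n=T_m+R$ on $E_{M',n}$. We may thus take $g_j=-j^{-\nu_n}R^j$.
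\end{proof}

In the rest of this subsection, $E$ is a nuclear $(PLS)$-space satisfying $(*)$.

\begin{lemma}\label{l:theta}
For each $M$ there are $M\le M_1\le M_2\le\dots$, $m_1<m_2<\dots$, constants $C_k\ge1$, and operators $\Theta^k_l\in L(E_{M_1},V_k)$, where $V_k=E_{M,m_k}$ and $k,l\in\N$, such that:
\begin{itemize}
\item[(a)] $\Theta_l^k$ has rank at most $(k+1)2^l$;
\item[(b)] for fixed $k$ and $n$, the norm of $\Theta^k_l:E_{M_1,n}\to V_k$ grows at most like a power of $2^l$;
\item[(c)] for $N\le k+1$, the norm of $\varrho^M_{M_N}-\Theta^k_l:E_{M_N,k}\to V_k$ is at most $C_k2^{-lN}$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $M'$ from $(*)$, and take $M_N\ge M'$ from Lemma \ref{l:nuclear} with $\nu=N+1$. Given $k$, let $m_k$ be so large that $(*)$ holds for $(n,m)=(k,m_k)$ and that the maps $E_{M_N,k}\to V_k$, $N\le k+1$, have approximation numbers $O(j^{-N-1})$. For each $l$ there is then a subspace of $V_k$ of dimension at most $(k+1)2^l$ from which the image of $B_{M_N,k}$ has distance $O(2^{-l(N+1)})$, for all $N\le k+1$.

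By Auerbach's lemma there is a projection $P_l=\sum_{i\le(k+1)2^l}f_{l,i}\otimes z_{l,i}$ onto this subspace with $\|f_{l,i}\|,\|z_{l,i}\|\le1$, where we add zero terms if necessary. Then $\id-P_l$ has norm $O(2^{-lN})$ on $E_{M_N,k}$. Enumerate the pairs $(l,i)$ lexicographically and apply $(*)$ to the functionals $2^{l(k+2)}f_{l,i}$. We obtain $g_{l,i}\in E'_{M'}$, of polynomial growth in $2^l$, with $\|f_{l,i}-g_{l,i}\|^*_{M',k}\le2^{-l(k+2)}$. Put $\Theta^k_l=\sum_ig_{l,i}\otimes z_{l,i}$.
\end{proof}

The following construction will be used twice. Let $v:\widetilde W\to W$ be an $\cA$-map with disk $D$. Let $T=\sum_i\lambda_if_i\otimes w_i:V_{k'}\to\widetilde W$ be nuclear, put $S=vT$, and let $\varepsilon>0$. Decomposing the vectors $vw_i$ with $r=2^l$, we obtain operators $\Phi_l$, $l\in\N$, on $V_{k'}$ such that
\begin{equation}\label{e:Phi}
\begin{gathered}
\|\Phi_l\|_{L(V_{k'},W_D)}\le\varepsilon2^l,\\
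\{2^{l\mu}(S-\Phi_l)\mid l\in\N\}\subseteq L(V_{k'},W)\text{ is equicontinuous for all }\mu.
\end{gathered}
\end{equation}
Put $\Phi_0=0$ and $\Theta_0^k=0$, and for $k\le k'$ define
\begin{equation}\label{e:G}
G=\sum_{l\ge0}(S-\Phi_l)(\Theta^k_{l+1}-\Theta^k_l)=\sum_{l\ge1}(\Phi_l-\Phi_{l-1})\Theta^k_l.
\end{equation}
By (b) and \eqref{e:Phi}, both series define operators in $L(E_{M_1},W)$, and they agree by summation by parts. By (c) with $N=2$, we have $S-G=\sum_{l\ge1}\Phi_l(\Theta^k_{l+1}-\Theta^k_l)$ on $E_{M_2,k}$, and
\begin{equation}\label{e:small}
(S-G)(B_{M_2,k})\subseteq2C_k\varepsilon D.
\end{equation}

\begin{proposition}\label{p:local}
Let \eqref{ses} be a topologically exact sequence of $(PLS)$-spaces in which $X$ is ultrabornological and satisfies $\PA$. Then for each $N$ there is $P\in L(Y,X_N)$ with $P\iota=\varrho^N$.
\end{proposition}
\begin{proof}
By \cite[Proposition 5.3.2]{W} there are, for arbitrarily large $K$, an exact sequence of $(LS)$-spaces
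$$0\longrightarrow X_K\longrightarrow\widetilde Y\overset{\tilde q}{\longrightarrow}Z\longrightarrow0$$
and operators $\kappa:Y\to\widetilde Y$ and $\tau:E\to Z$ with $\kappa\iota=\varrho^K$ and $\tilde q\kappa=\tau q$. We take $K$ such that $v=\varrho^N_K$ is an $\cA$-map, with disk $D$.

By Lemma \ref{l:nuclear} there is $M'$ such that $\tau$ is defined on $E_{M'}$ and is nuclear on each $E_{M',m}$. Hence $\tau$ lifts to $\widetilde Y$ on each $E_{M',m}$. Choose $M$ such that each step of $E_M$ is mapped nuclearly into a step of $E_{M'}$, and apply Lemma \ref{l:theta} to $M$. Restricting the liftings, we obtain $\sigma_k\in L(V_k,\widetilde Y)$ such that $\tilde q\sigma_k=\tau$ and $\sigma_k-\sigma_{k+1}:V_k\to X_K$ is nuclear. By \eqref{e:G} and \eqref{e:small}, we can write
$$v(\sigma_k-\sigma_{k+1})=G_k+H_k\quad\text{on }E_{M_2,k},$$
with $G_k\in L(E_{M_2},X_N)$ and $H_k(B_{M_2,k})\subseteq2^{-k}D$. The operators
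$$R_k=\sum_{i\ge k}H_i-\sum_{i<k}G_i\in L(E_{M_2,k},X_N)$$
satisfy $R_k-R_{k+1}=v(\sigma_k-\sigma_{k+1})$. Therefore
$$(y,e)\mapsto v(y-\sigma_ke)+R_ke,\qquad e\in E_{M_2,k},$$
is a well-defined linear map on the $(LS)$-space $\{(y,e)\in\widetilde Y\times E_{M_2}\mid\tilde qy=\tau e\}$. It is bounded on bounded sets, hence continuous. Its composition with $(\kappa,\varrho^{M_2}q)$ is the required $P$.
\end{proof}

The next result is the main tool of the article. Note that the functionals $y_a$ do not depend on the operator that is expanded.

\begin{proposition}\label{p:expansion}
For each $M'$ there is a sequence $(y_a)$ in $E'$ with the following properties.
\begin{itemize}
\item[(i)] For each $N$, the sequence $(a^Ny_a)$ is moderate in some $E'_{M''}$.
\item[(ii)] For each $\cA$-map $v:\widetilde W\to W$ and each $T\in L(E_{M'},\widetilde W)$ there is a rapid sequence $(x_a)$ in $W$ such that
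$$vTe=\sum_{a\in\N}y_a(e)x_a,\qquad\forall e\in E.$$
\end{itemize}
\end{proposition}
\begin{proof}
Choose $M$ such that each step of $E_M$ is mapped nuclearly into a step of $E_{M'}$, and apply Lemma \ref{l:theta} to $M$. For $k,l\in\N$ put
$$\Gamma_{1,l}=\Theta^1_l,\qquad\Gamma_{2k,l}=\Theta^{k+1}_l-\Theta^k_l,\qquad\Gamma_{2k+1,l}=\Theta^{k+1}_{l+1}-\Theta^{k+1}_l.$$
Fix $h$ and let $k=\lfloor h/2\rfloor$. The operator $\Gamma_{h,l}$ takes values in $V_{k+1}$ and has rank at most $d_h2^l$ for some $d_h\in\N$. By (c), its norm on $E_{M_N,k}$ is $O(2^{-lN})$ for $1\le N\le k$. By Auerbach's lemma,
$$\Gamma_{h,l}=\sum_{i\le d_h2^l}y_{h,l,i}\otimes z_{h,l,i},\qquad\|z_{h,l,i}\|\le1,\quad|y_{h,l,i}(e)|\le\|\Gamma_{h,l}e\|.$$
Enumerate the pairs $(l,i)$ lexicographically by the elements $a\in J_h$. Then $a/2^l$ lies between two positive constants depending only on $h$. Define
$$y_a=\eta_ha^2y_{h,l,i},$$
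where $\eta_h>0$ is so small that $\|y_a\|^*_{M_N,k}\le a^{2-N}$ for all $a\in J_h$ and $1\le N\le k$. By (b) and criterion (M), the sequence $(a^{N-2}y_a)$ is moderate in $E'_{M_N}$ for each $N$. This proves (i).

Now let $v$ and $T$ be as in (ii), let $D$ be the disk of $v$, and put $S=vT$. The restriction of $T$ to each $V_k$ is nuclear. For numbers $\varepsilon_k>0$ to be fixed below, choose operators $\Phi^k_l$ on $V_{k+1}$ that satisfy \eqref{e:Phi} with $\varepsilon=\varepsilon_k$. For $j\in\{k,k+1\}$, let $G(k,j)$ be the operator \eqref{e:G} formed with $(\Phi^k_l)_l$ and $(\Theta^j_l)_l$. We require that $C_k\varepsilon_k\to0$. Then $G(k,k)\to S$ pointwise on $E$ by \eqref{e:small}, so that
$$S=G(1,1)+\sum_{k\ge1}\Big(\big[G(k,k+1)-G(k,k)\big]+\big[G(k+1,k+1)-G(k,k+1)\big]\Big).$$
We evaluate $G(1,1)$ and the first bracket with the second formula in \eqref{e:G}, and the second bracket with the first formula. This expresses $S$ as the sum of the operators $A_{h,l}\Gamma_{h,l}$, $h,l\in\N$, where
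$$A_{1,l}=\Phi^1_l-\Phi^1_{l-1},\qquad A_{2k,l}=\Phi^k_l-\Phi^k_{l-1},\qquad A_{2k+1,l}=\Phi^k_l-\Phi^{k+1}_l.$$
Put $x_a=\eta_h^{-1}a^{-2}A_{h,l}z_{h,l,i}$. Each $A_{h,l}$ is a difference of two of the operators $\Phi$, and therefore also a difference of two of the operators $S-\Phi$. By the first description and \eqref{e:Phi}, we can take the $\varepsilon_k$ so small that $x_a\in a^{-1}D$ for all $a$. By the second, $(a^\mu x_a)_{a\in J_h}$ is bounded for all $h$ and $\mu$. Criterion (R) shows that $(x_a)$ is rapid. In view of (i), the series $\sum_ay_a(e)x_a$ converges absolutely, and its sum is $Se$.
\end{proof}

\subsection{The vanishing of $\Proj^1(L(E,X_N))$}\label{ss:proj}
In this subsection $E$ and $X$ are as in Theorem \ref{t:main}. We use a reduced spectrum for $E$ whose steps satisfy $\DO$, so that $(*)$ holds.

\begin{lemma}\label{l:ML}
There is $M_*$ such that
$$\forall N\ \exists K\ge N\ \forall L\ge K:\quad L(E,X_K)\subseteq L(E_{M_*},X_N)+L(E,X_L)\quad\text{in }L(E,X_N).$$
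\end{lemma}
\begin{proof}
Let $M_0$ be as in $\PDN$. Apply Lemma \ref{l:theta} to $M_0$, obtaining $M_1$, $m_n$, $C_n$ and $\Theta^n_l$, and put $M_*=M_1$. Given $N$, choose $K_0$ according to $\POs$, and then $K$ such that $\varrho^{K_0}_K$ is an $\cA$-map. Let $L\ge K$ and $T\in L(E,X_K)$. By Proposition \ref{p:expansion},
$$\varrho^{K_0}_KT=\sum_aa^{-2}f_a\otimes x_a,$$
where $(f_a)$ is moderate in some $E_M'$ and $(x_a)$ is rapid in $X_{K_0}$. We decompose both factors at the scales
$$r_{a,i}=(2t_a)^i,\qquad i\in\N.$$

\emph{Step 1: the vectors.} Choose $L'$ such that $\varrho^L_{L'}$ is an $\cA$-map, with disk $D$, and $m$ such that $x_a\in B_{K_0,m}$ for all $a$. Let $k$ be given by $\POs$ for $L'$ and $m$. For each $i$ the sequence $(r_{a,i}^2x_a)_a$ is bounded. So $\POs$ yields a bounded sequence $(w_{a,i})_a$ in $X_{L'}$ with
$$w_{a,i}\in r_{a,i}^kB_{L',k},\qquad r_{a,i}^2x_a-w_{a,i}\in r_{a,i}B_{N,k}\quad\text{in }X_N.$$
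Since $r_{a,i}\ge t_a$, there is for each $i$ a rapid sequence $(g_{a,i})_a$ in $X_L$ such that $w_{a,i}-r_{a,i}^2g_{a,i}\in r_{a,i}D$ in $X_L$. Hence there are disks $B\subseteq X_N$ and $B'\subseteq X_L$, independent of $a$ and $i$, with
\begin{equation}\label{e:g}
x_a-g_{a,i}\in r_{a,i}^{-1}B\quad\text{in }X_N,\qquad g_{a,i}\in r_{a,i}^kB'.
\end{equation}
The differences $d_{a,i}=g_{a,i+1}-g_{a,i}$ form a rapid sequence in $X_L$ for each $i$. As $r_{a,i+1}\le r_{a,i}^2$, they satisfy
\begin{equation}\label{e:d}
\varrho^N_Ld_{a,i}\in2r_{a,i}^{-1}B,\qquad d_{a,i}\in2r_{a,i}^{2k}B'.
\end{equation}

\emph{Step 2: the functionals.} Choose $M'\ge\max(M,M_*)$ according to $\PDN$ for $M$ and $\nu=8k+4$. Fix $n$. By the Hahn--Banach theorem, the absolutely convex set
$$U_n=E_M'\cap\bigcap_{r\ge1}\big(r^{1/4}B_{M_0,m_n}^\circ+r^{-2k-1}B_{M',n}^\circ\big)$$
absorbs the equicontinuous subsets of $E_M'$. It is therefore a zero neighbourhood in this Fr\'echet space. Since $(f_a)$ is moderate, there is $i(n)$ such that $f_a\in r_{a,i}^{1/4}U_n$ for all $a$ and all $i\ge i(n)$. Put $i_0=i(1)$, and choose $n_i\to\infty$ with $i\ge i(n_i)$ for all $i\ge i_0$.

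Let $i\ge i_0$ and abbreviate $n=n_i$, $r=r_{a,i}$. There is $u\in E'_{M_0}$ with
$$\|u\|^*_{M_0,m_n}\le r^{1/2},\qquad\|f_a-u\|^*_{M',n}\le r^{-2k-1/2}.$$
Let $l$ be minimal with $C_n2^{-l}\le r^{-2k-1}$, and put $u_{a,i}=u\circ\Theta^n_l\in E'_{M_*}$. Lemma \ref{l:theta}(c) gives $\|u-u_{a,i}\|^*_{M_*,n}\le r^{-2k-1/2}$. Hence
\begin{equation}\label{e:u}
\|u_{a,i}\|^*_{M_*,n_i}\le2r_{a,i}^{1/2},\qquad\|f_a-u_{a,i}\|^*_{M',n_i}\le2r_{a,i}^{-2k-1/2}.
\end{equation}
For fixed $i$, the numbers $r$ and $2^l$ are bounded by powers of $2t_a$. By Lemma \ref{l:theta}(b), the sequence $(u_{a,i})_a$ is thus moderate in $E'_{M_*}$.

\emph{Step 3: summation.} For $i\ge i_0$, the series
$$R_i=\sum_aa^{-2}u_{a,i}\otimes\varrho^N_Ld_{a,i},\qquad S_i=\sum_aa^{-2}(f_a-u_{a,i})\otimes d_{a,i}$$
pair a moderate sequence with a rapid one. So $R_i\in L(E_{M_*},X_N)$ and $S_i\in L(E_{M'},X_L)$. By \eqref{e:d}, \eqref{e:u} and $r_{a,i}\ge2^i$,
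$$R_i(B_{M_*,n_i})\subseteq8\cdot2^{-i/2}B,\qquad S_i(B_{M',n_i})\subseteq8\cdot2^{-i/2}B'.$$
Since $n_i\to\infty$, these estimates apply on any given bounded set to all but finitely many $i$. Consequently
$$R=\sum_{i\ge i_0}R_i\in L(E_{M_*},X_N),\qquad S=\sum_aa^{-2}f_a\otimes g_{a,i_0}+\sum_{i\ge i_0}S_i\in L(E_{M'},X_L).$$
The partial sums of $R+\varrho^N_LS$ telescope to $\sum_aa^{-2}f_a\otimes\varrho^N_Lg_{a,i}$. By \eqref{e:g}, these converge pointwise to $\varrho^N_KT$. Thus $\varrho^N_KT=R+\varrho^N_LS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
After passing to a subsequence, we may assume that every $\varrho^N_{N+1}:X_{N+1}\to X_N$ is an $\cA$-map. Put $\mathcal L_N=L(E,X_N)$ and $\mathcal R_N=L(E_{M_*},X_N)\subseteq\mathcal L_N$. By Lemma \ref{l:ML}, the spectrum $(\mathcal L_N/\mathcal R_N)$ satisfies the Mittag-Leffler condition. Hence the map $\Proj^1(\mathcal R_N)\to\Proj^1(\mathcal L_N)$ is surjective.

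This map is also zero. Indeed, let $(y_a)$ be the sequence from Proposition \ref{p:expansion} for $M'=M_*$, and let $(R_N)\in\prod_N\mathcal R_N$. Then $\varrho^N_{N+1}R_{N+1}=\sum_ay_a\otimes x^N_a$ with $x^N\in\mathcal S_N$. By Lemma \ref{l:PA}(ii), $(x^N)=\Delta(z^N)$ with $z^N\in\mathcal S_N$. The operators $Z_N=\sum_ay_a\otimes z_a^N$ belong to $\mathcal L_N$, and $(R_N)=\Delta(R_N+Z_N)$. We conclude that $\Proj^1(\mathcal L_N)=0$.

Now consider a topologically exact sequence \eqref{ses} of $(PLS)$-spaces, and let $P_N\in L(Y,X_N)$ be given by Proposition \ref{p:local}. The operator $P_N-\varrho^N_{N+1}P_{N+1}$ vanishes on $\iota(X)$, so it equals $T_Nq$ for some $T_N\in\mathcal L_N$. Write $(T_N)=\Delta(S_N)$ with $S_N\in\mathcal L_N$. The operators $P_N-S_Nq$ are compatible with the linking maps and define a continuous left inverse of $\iota$.
\end{proof}

\section{Smoothing operators and the condition $\POs$}\label{s:smooth}
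In this section we show that $\POs$ follows from $\PO$ in the usual examples, but not in general.

\begin{definition}
A spectrum $(X_N)$ of $(LS)$-spaces \emph{has smoothing operators} if there are disks $D_N\subseteq X_N$ with the following property. For all $L,m,\nu$ there are $k$ and linear maps $S_r:X_{N+1}\to X_N$, for $N\le L$ and $r\ge1$, that commute with the linking maps and satisfy
$$S_r(B_{N+1,m})\subseteq rD_N,\qquad(\varrho^N_{N+1}-S_r)(B_{N+1,m})\subseteq r^{-\nu}B_{N,k}.$$
\end{definition}

\begin{proposition}\label{p:smooth}
Let $X$ be the limit of a spectrum of $(LS)$-spaces, not necessarily reduced, that has smoothing operators and satisfies $\Proj^1(X_N)=0$. Then $X$ satisfies $\PA$. If $X$ satisfies $\PO$, then it satisfies $\POs$.
\end{proposition}
\begin{proof}
Given $N$, choose $K$ and $n$ for $N+1$ according to Lemma \ref{l:P}, and let $L\ge K$. For each $m'$ there is $k_1\ge n$ such that every $x\in B_{K,m'}$ admits
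\begin{equation}\label{e:w}
w\in B_{L+1,k_1}\quad\text{with}\quad x-w\in B_{N+1,n}\ \text{ in }X_{N+1}.
\end{equation}
With smoothing operators for $(L,k_1,\nu)$ we get $x\in B_{N,n}+rD_N+r^{-\nu}B_{L,k}$ in $X_N$. This gives $\PA$.

Now suppose that $K$ also works for $N+1$ in $\PO$. Given $L$ and $m$, there are $k\ge n$ and $\nu$ such that every $x\in r^2B_{K,m}$ admits $w'\in r^\nu B_{L+1,k}$ with $x-w'\in B_{N+1,k}$ in $X_{N+1}$. Suppose that in addition $x\in B_{K,m'}$, and take $w$ as in \eqref{e:w}, with $k_1\ge k$. Then $d=w'-w$ lies in $r^\nu B_{L+1,k_1+1}$, and its image in $X_{N+1}$ lies in $B_{N+1,k_1+1}$. Using smoothing operators for $(L,k_1+1,\nu)$, put
$$z=w'-S_rd=w+(\varrho^L_{L+1}-S_r)d\in X_L.$$
The second expression shows that $z$ lies in a bounded set independent of $x$ and $r$. The first shows that $z\in r^{\nu+1}(B_{L,k}+D_L)$, and that $x-z\in B_{N,k}+rD_N$ in $X_N$. As $k$ and $\nu$ do not depend on $m'$, this gives $\POs$.
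\end{proof}

\begin{example}\label{ex:basic}
(i) \emph{The space $\OM$ satisfies all four conditions.} We use \eqref{e:Lambda}. The $\Lambda_N$ satisfy $\DO$. Truncation to $\{w_{ab}^m\le r\}$ provides smoothing operators. Truncation to $\{a\le r\}$ shows that $B_{N+1,m}\subseteq r^{-1}B_{N,m}+r^LB_{L,m}$, so $\PO$ holds.

Every $p\in cs(\Lambda_N)$ is dominated by $p_N$, where $p_j(c)=\sum_{a,b}|c_{ab}|a^j\omega_b$ and $(\omega_b)$ is a suitable rapidly decreasing sequence. Since $p_j\in cs(\Lambda_{j+2})$ and $p_N\le rp_0+r^{-\nu}p_{N(\nu+1)}$, condition $\PDN$ holds too.

(ii) \emph{A Fr\'echet--Schwartz space satisfies $\PA$, and it satisfies $\POs$ if it has $(\Omega)$.} We may assume that $\varrho^N_{N+1}$ maps each bounded set into a multiple of a fixed disk. Then we take $S_r=\varrho^N_{N+1}$ for large $r$ and $S_r=0$ otherwise. Every nuclear Fr\'echet space satisfies $\PDO$, being a closed subspace of $s^\N\subseteq\Lambda^\N$.
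\end{example}

We shall use the following results of Bonet and Doma\'nski \cite{BD1,BD2}: for an ultrabornological $(PLS)$-space $X$,
\begin{equation}\label{e:BD}
\Ext^1(s,X)=0\iff\PO,\qquad\Ext^1(s',X)=0\iff\PA.
\end{equation}

\begin{example}\label{ex:counter}
\emph{There is a nuclear ultrabornological $(PLS)$-space that satisfies $\PA$ and $\PO$, but not $\POs$.}
\end{example}
\begin{proof}
Let $F\subseteq C^\infty[0,1]$ be the space of functions that are flat at $0$, and let $\pi:C^\infty[0,1]'\to F'$ be the restriction map. Put $A_n=\{u\mid|u(f)|\le2^n\|f\|_{C^n}\}$. Let $X_N$ be the space of sequences with fundamental disks
$$B_{N,n}=\{(x_j)_j\mid x_j\in j^nA_n\text{ for }j\le N,\ x_j\in j^n\pi(A_n)\text{ for }j>N\}.$$
The map $\varrho^N_{N+1}$ applies $\pi$ to the coordinate $N+1$. It maps $B_{N+1,n}$ onto $B_{N,n}$, so the limit $X$ is ultrabornological and satisfies $\PO$. Each $X_N$ is the dual of a closed subspace of $s\varepsilon C^\infty[0,1]\cong s$, which has $\DN$. Hence $X$ is nuclear, and the polar form of $\DN$ for $X_L'$ gives $\PA$.

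Suppose that $\POs$ holds for some $N$ and $K$. Let $k$ correspond to $L=K+1$ and $m=1$, and put $m'=4k+4$ and $\epsilon=r^{-1/(2k+2)}$. For $f\in F$ we have $r^2|f(\epsilon)|\le\|f\|_{C^{m'}}$ by Taylor's formula. Thus $\pi(r^2\delta_\epsilon)$, placed in the coordinate $K+1$, belongs to $B_{K,m'}\cap r^2B_{K,1}$. We obtain $C$ and $k'$, independent of $r$, such that
$$r^2\delta_\epsilon-u-w\in\ker\pi\quad\text{for some }u\in CrA_k,\ w\in C(A_{k'}\cap r^kA_k).$$
This functional is continuous for the $C^k$-norm, and $t\mapsto t^{k+1}$ lies in the $C^k$-closure of $F$. Evaluating at this function gives $r^{3/2}=r^2\epsilon^{k+1}=O(r)$ as $r\to\infty$, a contradiction.
\end{proof}

\section{Subspaces and complemented subspaces of $\OM$}\label{s:structure}
We now show that the hypotheses of Theorem \ref{t:main} are sharp, and we determine their structural meaning. The first step is an analogue of the K\=omura--K\=omura embedding theorem.

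\begin{lemma}\label{l:embed}
Let $E$ be a nuclear $(PLS)$-space that satisfies $\PDO$ or $\Ext^1(E,s')=0$. Then there is a topological embedding $\gamma:E\to\Lambda^\N$ through which every operator $E\to s'$ factors.
\end{lemma}
\begin{proof}
By Lemma \ref{l:star}, we may apply Proposition \ref{p:expansion} for each $M'$. Part (i) says that $\gamma_{M'}(e)=(y_a(e))_a$ defines an operator $E\to\Lambda^0\subseteq\Lambda$. By part (ii) and Subsection \ref{ss:seq}, every operator from $E$ to $s'$ or to a Banach space factors through $\gamma=(\gamma_{M'})_{M'}$. Applying this to the local Banach spaces of $E$ shows that $\gamma$ is an embedding.
\end{proof}

\begin{theorem}\label{t:sub}
For a nuclear $(PLS)$-space $E$, the following statements are equivalent:
\begin{itemize}
\item[(i)] $E$ satisfies $\PDN$ and $\PDO$.
\item[(ii)] $\Ext^1(E,\OM)=0$.
\item[(iii)] $E$ is isomorphic to a closed subspace of $\OM$.
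\end{itemize}
\end{theorem}
\begin{proof}
The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) follow from Example \ref{ex:basic}(i) and Theorem \ref{t:main}. Assume (ii). As $s'$ is complemented in $\Lambda$, Lemma \ref{l:embed} applies. By \eqref{e:borel}, $\gamma=\beta\tilde\gamma$ for some $\tilde\gamma\in L(E,\Lambda)$. Then $\tilde\gamma$ is an embedding, and its range is closed because $E$ is complete.
\end{proof}

\begin{theorem}\label{t:kernel}
For an ultrabornological $(PLS)$-space $X$, the following statements are equivalent:
\begin{itemize}
\item[(i)] $X$ satisfies $\PA$ and $\POs$.
\item[(ii)] $\Ext^1(E,X)=0$ for every closed subspace $E$ of $\OM$.
\item[(iii)] $\Ext^1(\OM,X)=0$.
\end{itemize}
\end{theorem}
\begin{proof}
Only (iii)$\Rightarrow$(i) remains to be shown. Condition $\PA$ follows from \eqref{e:BD}. By De Wilde's theorem, the sequence
$$0\longrightarrow X\longrightarrow\prod_NX_N\overset{\Delta}{\longrightarrow}\prod_NX_N\longrightarrow0$$
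is topologically exact. Since $\Ext^1(\Lambda^0,X)=0$, it follows that $\Proj^1(L(\Lambda^0,X_N))=0$. We identify operators on $\Lambda^0$ with sequences, as in Subsection \ref{ss:seq}.

Fix $N$ and apply Lemma \ref{l:baire} to the sets $C_n=\{(x_a)\mid x_a\in a^nB_{N,n}\text{ for all }a\}$. The spaces $L(\Lambda^0,X_K)$ are invariant under multiplication by $a^{\pm n}$. So there are $n$ and $K$ such that, for all $L\ge K$,
\begin{equation}\label{e:nec}
\forall(x_a)\in L(\Lambda^0,X_K)\ \exists(z_a)\in L(\Lambda^0,X_L)\ \forall a:\quad x_a-z_a\in B_{N,n}\ \text{ in }X_N.
\end{equation}
Choose $K'$ such that $\varrho^K_{K'}$ is an $\cA$-map, with disk $D$. We claim that $K'$ works for $N$ in $\POs$.

Suppose not. Then there are $L\ge K'$ and $m$ for which the condition fails for every $k$, and in particular for $k=h^2$, $h\in\N$. For each $h$ we thus find $m_h'$ such that, with
$$P_{h,j}=B_{K',m'_h}\cap j^2B_{K',m},\qquad Q_{h,j}(k')=jB_{N,h^2}+\varrho^N_L\big(B_{L,k'}\cap j^{h^2}B_{L,h^2}\big),$$
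no $k'$ satisfies $\varrho^N_{K'}P_{h,j}\subseteq Q_{h,j}(k')$ for all $j\in\N$. For fixed $h$ and $j$, the sets $Q_{h,j}(k')$ increase with $k'$ and are eventually constant. For $a=2^{h-1}(2j-1)$ we can therefore choose $w_a\in P_{h,j}$ such that, for every $k'$,
\begin{equation}\label{e:worst}
\varrho^N_{K'}w_a\in Q_{h,j}(k')\quad\Longrightarrow\quad\varrho^N_{K'}P_{h,j}\subseteq Q_{h,j}(k').
\end{equation}

The sequence $(w_a)$ is bounded on each block $J_h$. Hence there are $x_a\in X_K$ with $w_a-x_a\in jD$ in $X_K$ such that $(a^\mu x_a)_{a\in J_h}$ is bounded for all $h$ and $\mu$. Moreover, $x_a\in a^2(B_{K,m}+D)$. By criterion (R), the sequence $(a^{-3}x_a)$ is rapid, so $(x_a)\in L(\Lambda^0,X_K)$.

Let $(z_a)$ be given by \eqref{e:nec}. It is bounded on each block, and for some $\lambda\in\N$ we have
$$z_a\in a^\lambda B_{L,\lambda}\subseteq j^\lambda B_{L,\lambda+h\lambda},\qquad\forall a=2^{h-1}(2j-1).$$
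Fix $h$ so large that $h^2\ge\lambda+h\lambda$ and $\varrho^N_KD+B_{N,n}\subseteq B_{N,h^2}$. Choose $k'$ with $z_a\in B_{L,k'}$ for all $a\in J_h$. Then $\varrho^N_{K'}w_a\in Q_{h,j}(k')$ for all $a\in J_h$. By \eqref{e:worst}, this contradicts the choice of $m_h'$.
\end{proof}

\begin{theorem}\label{t:compl}
A $(PLS)$-space $X$ is isomorphic to a complemented subspace of $\OM$ if and only if it is nuclear and ultrabornological and satisfies $\PDN$, $\PDO$, $\PA$ and $\POs$.
\end{theorem}
\begin{proof}
Necessity follows from Theorems \ref{t:sub} and \ref{t:kernel}, since $\Ext^1(\OM,\OM)=0$. For the converse, embed $X$ in $\Lambda$ by the map $\tilde\gamma$ from the proof of Theorem \ref{t:sub}. By Lemma \ref{l:embed}, every operator $X\to s'$ then extends to $\Lambda$. The quotient of a $(PLS)$-space by an ultrabornological closed subspace is a $(PLS)$-space \cite[Section 1]{DV}. Hence $Z=\Lambda/X$ is a nuclear $(PLS)$-space. Let $\pi:\Lambda\to Z$ be the quotient map.

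We have $\Ext^1(Z,s')=0$. Indeed, given a topologically exact sequence $0\to s'\to Y\to Z\to0$ of $(PLS)$-spaces, $\pi$ has a lifting $\sigma:\Lambda\to Y$, because $\Ext^1(\Lambda,s')=0$. The restriction of $\sigma$ to $X$ takes values in $s'$ and extends to some $\tau:\Lambda\to s'$. Then $\sigma-\tau$ induces a section $Z\to Y$.

By Lemma \ref{l:embed} we may regard $Z$ as a closed subspace of $\Lambda^\N$. Put $E=\beta^{-1}(Z)\subseteq\Lambda$ and $H=\{(c,e)\in\Lambda\times E\mid\pi c=\beta e\}$. The two projections give topologically exact sequences
$$0\to X\to H\to E\to0,\qquad0\to\Lambda\to H\to\Lambda\to0.$$
Both split by Theorem \ref{t:kernel}. Hence $X\times E\cong H\cong\Lambda\times\Lambda\cong\Lambda$.
\end{proof}

\section{Surjectivity of tensorized mappings}\label{s:tensor}
Let $E$ be an ultrabornological $(PLS)$-space. It is a Montel space, and its strong dual $E'$ is an $(LF)$-space. Hence $G\varepsilon E'\cong L(E,G)$ for every $(PLS)$-space $G$, and Theorem \ref{t:main} has the following consequence.

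\begin{theorem}\label{t:tensor}
Let $0\to F\to G\overset{Q}{\to}H\to0$ be a topologically exact sequence of $(PLS)$-spaces in which $F$ is ultrabornological and satisfies $\PA$ and $\POs$. Let $E$ be a nuclear $(PLS)$-space satisfying $\PDN$ and $\PDO$. Then every operator $E\to H$ lifts to $G$. If $E$ is ultrabornological, the map $Q\varepsilon\id_{E'}:G\varepsilon E'\to H\varepsilon E'$ is surjective.
\end{theorem}

By Example \ref{ex:basic}(ii), this applies to every exact sequence of Fr\'echet--Schwartz spaces whose kernel satisfies $(\Omega)$. It thus gives a counterpart of \cite[Theorem 6.3]{DN1} for spaces of values that need not have a fundamental sequence of bounded sets. One such space is the space $\mathcal O_C\cong\OM'$ of very slowly increasing smooth functions. We end with an application in which the kernel is a $(PLS)$-space.

\begin{corollary}
Let $U\subseteq\R^d$ be open and let $P(D)$ be a constant coefficient operator that is surjective on $\mathscr D'(U)$. The following statements are equivalent:
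\begin{itemize}
\item[(i)] The kernel $X$ of $P(D)$ in $\mathscr D'(U)$ satisfies $\PO$.
\item[(ii)] For every closed subspace $E$ of $\OM$ and every $T\in L(E,\mathscr D'(U))$ there is $S\in L(E,\mathscr D'(U))$ with $P(D)S=T$.
\end{itemize}
In particular, if $U$ is convex and $P\neq0$, then $P(D)$ is surjective on $\mathscr D'(U)\varepsilon\mathcal O_C$.
\end{corollary}
\begin{proof}
It is shown in \cite{BD1} that (ii) for $E=s$ implies (i), and that (i) holds if $U$ is convex. For (i)$\Rightarrow$(ii), take compact sets $K_N$ that exhaust $U$ and satisfy $K_N\subseteq\operatorname{int}K_{N+1}$. Let $X_N$ be the kernel of $P(D)$ in $\mathscr D(K_N)'$, with the disks
$$B_{N,n}=\{u\in X_N\mid|u(\varphi)|\le2^n\|\varphi\|_{C^n}\},\qquad n\ge0.$$
The operator $P(D)$ is surjective on each $\mathscr D(K_N)'$, and the linking maps between these spaces are surjective. Hence the surjectivity of $P(D)$ on $\mathscr D'(U)$ gives $\Proj^1(X_N)=0$. Moreover, $P(D)$ is open on $\mathscr D'(U)$ by De Wilde's theorem. By Proposition \ref{p:smooth} and Theorem \ref{t:tensor}, it suffices to find smoothing operators.

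Given $L,m,\nu$, choose a test function $\chi$ with integral $1$ whose moments of orders $1,\dots,m\nu$ vanish. We take its support in a ball around $0$ so small that convolution with $\chi_\delta=\delta^{-d}\chi(\cdot/\delta)$ maps $\mathscr D(K_N)$ into $\mathscr D(K_{N+1})$ for $N\le L$ and $\delta\le1$. There is $C\ge1$ with
$$\|\chi_\delta*\varphi\|_{C^m}\le C\delta^{-m}\|\varphi\|_{C^0},\qquad\|\varphi-\chi_\delta*\varphi\|_{C^m}\le C\delta^{m\nu}\|\varphi\|_{C^{m+m\nu}}.$$
For $r\ge2^mC$, define $\delta$ by $r=2^mC\delta^{-m}$ and put $(S_ru)(\varphi)=u(\chi_\delta*\varphi)$. For smaller $r$, put $S_r=0$. These are smoothing operators with $D_N=B_{N,0}$.
\end{proof}

\end{document}
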